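\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathbf{P}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{The amoeba dimension of a linear space via circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Eggleston, Pendavingh, Rau, and Yuen expressed the dimension of the amoeba of a complex linear space as a minimum over partitions of the coordinates. We give a short, self-contained proof of their formula by linear algebra. The minimum is attained by the connected components of the matroid of the Jacobian at a general point. The key step comes down to the fact that two distinct lines through the origin of the plane have no other common point.
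\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal}
Fix a complex linear subspace $V$ of $\CC^n$ for which $X:=V\cap(\CC^*)^n$ is nonempty. The \emph{amoeba} $\cA(X)$ is the image of the map
\[ \Log:X\to\RR^n,\qquad z\mapsto(\log|z_1|,\ldots,\log|z_n|). \]
It becomes a semi-algebraic set after coordinatewise exponentiation, and its dimension $\dim_\RR\cA(X)$ is the largest dimension of a smooth submanifold of $\RR^n$ contained in it. Draisma, Eggleston, Pendavingh, Rau, and Yuen \cite{DEPRY} determined this dimension, confirming a conjecture of Rau. Our goal is a simpler proof of their theorem.

\subsection{Main result}
For $S\subseteq[n]:=\{1,\ldots,n\}$, write $v_S\in\CC^S$ for the restriction of a vector $v\in\CC^n$ to $S$, and put
\[ V_S:=\{v_S\mid v\in V\},\qquad r_V(S):=\dim_\CC V_S. \]
Thus $r_V$ is the rank function of the matroid of $V$. Parts of a partition are always nonempty.

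\begin{thm}[\cite{DEPRY}]\label{thm:Main}
With $\cP$ running through the partitions of $[n]$,
\begin{equation}\label{eq:Main}
\dim_\RR\cA(X)=\min_{\cP}\sum_{P\in\cP}\bigl(2r_V(P)-1\bigr).
\end{equation}
\end{thm}

\subsection{Earlier proofs}
We know of two proofs of Theorem~\ref{thm:Main}. The original one \cite[Section~2]{DEPRY} differentiates $p\mapsto d_p\Log$ and uses the tangent space to the manifold of linear maps of a fixed rank. This shows, after a rescaling of the coordinates, that $V+\RR^n$ is stable under coordinatewise multiplication by $V\cap\RR^n$. Unless the one-part partition is optimal, a limit of powers then splits $V+\RR^n$ into two factors. The proof concludes by induction, with a base point that has to be general for both factors.

The second proof is due to Antolini, Dewar, and Tanigawa \cite{ADT}. They reduce the problem to the complex dimension of a Hadamard product of two linear spaces, first computed by Bernstein \cite{Ber}. Following Lov\'asz and Yemini \cite{LY}, they identify the resulting Jacobian with a generic hyperplane section of a subspace arrangement. The minimum over partitions then comes from Lov\'asz's theorem on Dilworth truncations \cite{Lov}, which is proved separately in \cite{RW} and in an appendix to \cite{ADT}.

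Like \cite{DEPRY}, we start from the differential of $\Log$ and perturb a general point. The difference is that we treat one \emph{circuit} of the Jacobian at a time. On a circuit the perturbation can be prescribed in all coordinates but one, and its effect can then be read off without computation (Lemma~\ref{lm:Circuit}). This lemma replaces the second derivative, the splitting, and the induction in the first proof, and both the reduction and Lov\'asz's theorem in the second.

\subsection{Relation to rigidity theory}
Several ideas that we use are familiar from rigidity theory, although we need no result from it. If the coordinates on $V$ are the differences $z_a-z_b$ along the edges $ab$ of a graph, then a point of $X$ is a drawing of the graph in the plane, up to translation. The spaces $K_p(S)$ below then consist of \emph{parallel redrawings}; see Whiteley \cite{Whi}, and \cite{DMR} for an extension to represented matroids. Redrawings that collapse an edge appear, for instance, in \cite{ST}. For graphs, Lemma~\ref{lm:Circuit} is the known fact that circuits of the planar rigidity matroid are rigid, and the passage from circuits to connected components is standard; see Jackson and Jord\'an \cite{JJ}. Rigidity of circuits is usually deduced from a combinatorial description of the matroid, namely Laman's theorem. Our contribution is a direct argument for it, from which the combinatorial formula follows.

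\subsection{Organisation of this note}
Section~\ref{sec:Proof} contains the whole proof. Section~\ref{sec:Remarks} adds an example and identifies the partition that the proof produces.

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Proof}

\subsection{The matroid of the Jacobian}
As usual, $\dim_\RR\cA(X)$ equals $m:=\max_{p\in X}\rk d_p\Log$. Indeed, the constant rank theorem yields an $m$-dimensional submanifold in $\cA(X)$. A submanifold of larger dimension would have a coordinate projection to $\RR^{m+1}$ with nonempty interior, which Sard's theorem forbids.

For $p\in X$ and $j\in[n]$, consider the real linear form
\[ \ell^p_j:V\to\RR,\qquad v\mapsto\operatorname{Im}(v_j/p_j). \]
It vanishes at $v$ exactly when $v_j$ lies on the real line $\RR p_j\subseteq\CC$. Let $N_p$ be the matroid on $[n]$ represented by these forms, and let $\rho_p$ be its rank function. So $\rho_p(S)$ is the dimension of the real span of the $\ell^p_j$ with $j\in S$, and a \emph{circuit} is a minimal set of indices whose forms are linearly dependent.

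The set $X$ is open in $V$, and locally $\log|z_j|=\operatorname{Re}\log z_j$. Hence the $j$-th coordinate of $(d_p\Log)(v)$ is $\operatorname{Re}(v_j/p_j)=\ell^p_j(iv)$. Since $iV=V$, we obtain
\begin{equation}\label{eq:Dim}
\dim_\RR\cA(X)=\max_{p\in X}\rho_p([n]).
\end{equation}
The forms $\ell^p_j$ with $j\in S$ factor through $V_S$, which has real dimension $2r_V(S)$. By rank--nullity,
\begin{equation}\label{eq:Kernel}
\rho_p(S)=2r_V(S)-\dim_\RR K_p(S),\quad\text{where }
K_p(S):=\{v_S\mid v\in V,\ v_j\in\RR p_j\text{ for all }j\in S\}.
\end{equation}

\subsection{The inequality $\leq$ in \eqref{eq:Main}}
If $S\neq\emptyset$, then $K_p(S)$ contains the nonzero vector $p_S$. So for every $p\in X$ and every partition $\cP$ of $[n]$,
\begin{equation}\label{eq:Upper}
\rho_p([n])\leq\sum_{P\in\cP}\rho_p(P)\leq\sum_{P\in\cP}\bigl(2r_V(P)-1\bigr).
\end{equation}
By \eqref{eq:Dim}, this proves $\leq$ in \eqref{eq:Main}.

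\subsection{The inequality $\geq$ in \eqref{eq:Main}}
It remains to find one point $p$ and one partition $\cP$ for which both inequalities in \eqref{eq:Upper} are equalities.

\begin{lm}\label{lm:Circuit}
Let $p\in X$, and suppose that $C$ is a circuit of $N_q$ for all $q$ in a neighbourhood of $p$ in $X$. If $v\in V$ and the ratios $v_j/p_j$ with $j\in C$ are all real, then they are all equal.
\end{lm}

\begin{proof}
Let $e,f\in C$ be distinct. Subtracting a real multiple of $p$ from $v$, we may assume that $v_f=0$, and we must show that $v_e=0$.

The forms $\ell^p_j$ with $j\in C\setminus\{f\}$ are linearly independent, so some $w\in V$ has $\ell^p_e(w)=1$ and $\ell^p_j(w)=0$ for all $j\in C\setminus\{e,f\}$. Put $q:=p+tw$, with $t>0$ so small that $q\in X$ and $C$ is a circuit of $N_q$. Then
\[ \RR q_e\neq\RR p_e\qquad\text{and}\qquad\RR q_j=\RR p_j\ \text{ for all }j\in C\setminus\{e,f\}. \]
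These equalities, together with $v_f=0$, give $\ell^q_j(v)=0$ for all $j\in C\setminus\{e\}$. Since $C$ is a circuit of $N_q$, the form $\ell^q_e$ is a linear combination of these $\ell^q_j$, so it also vanishes at $v$. Therefore $v_e\in\RR q_e\cap\RR p_e=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose $p\in X$ such that $N_p$ has as many independent sets as possible. Linear independence is an open condition, so these sets stay independent in $N_q$ for all $q$ near $p$, and by maximality $N_q=N_p$ for such $q$. Thus Lemma~\ref{lm:Circuit} applies to every circuit of $N_p$.

Join two elements of $[n]$ by an edge if some circuit of $N_p$ contains both, and let $\cP$ be the partition of $[n]$ into the connected components of this graph. Every circuit lies within one part. If we choose a maximal independent subset of each part, then their union contains no circuit, and hence is independent. So the first inequality in \eqref{eq:Upper} is an equality.

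Now let $P\in\cP$, and let $v\in V$ be such that $v_P\in K_p(P)$. By Lemma~\ref{lm:Circuit}, the real number $v_j/p_j$ is constant on every circuit contained in $P$, and by connectedness it is constant on $P$. Hence $K_p(P)=\RR p_P$, and by \eqref{eq:Kernel} the second inequality in \eqref{eq:Upper} is an equality as well. With \eqref{eq:Dim}, this gives
\[ \dim_\RR\cA(X)\geq\rho_p([n])=\sum_{P\in\cP}\bigl(2r_V(P)-1\bigr), \]
which proves $\geq$ in \eqref{eq:Main}.
\end{proof}

\section{Remarks on the proof}\label{sec:Remarks}

\subsection{The choice of the point}
In Lemma~\ref{lm:Circuit} it is not enough that $C$ be a circuit at $p$ alone. When the conclusion fails, the proof finds a nearby point at which $C$ is independent.

\begin{example}
Let $V\subseteq\CC^3$ be given by $z_1+z_2+z_3=0$, so that the coordinates are the side vectors of a triangle. At the flat triangle $p=(1,1,-2)$, the set $\{1,2,3\}$ is a circuit of $N_p$, but $v=(1,0,-1)$ has the distinct real ratios $1,0,\frac12$. For $e=1$ and $f=2$ we may take $w=(i,-i,0)$. Then $q=(1+it,1-it,-2)$ is a proper triangle for $t>0$. Here $K_q([3])=\RR q$, so $\rho_q([3])=3$.
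\end{example}

\subsection{The finest optimal partition}
Call a partition \emph{optimal} if it attains the minimum in \eqref{eq:Main}. It is shown in \cite[Section~4]{DEPRY}, for arbitrary loopless matroids, that one optimal partition refines all others. For the matroid of $V$, this is the partition $\cP$ constructed above. Indeed, at the chosen point $p$, any optimal partition gives equality throughout \eqref{eq:Upper}. The spans of the forms $\ell^p_j$ over its parts therefore form a direct sum. So every circuit of $N_p$ lies within one of its parts, and hence so does every part of $\cP$.

\end{document}
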